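\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Lipschitz Stability\\ for Transmission Waves with Variable Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of a theorem of Baudouin, Imba, Mercado and Osses: one boundary measurement determines, with Lipschitz stability, the potential of a wave equation whose main coefficient has a variable jump across a strictly convex interface. The proof integrates a single pointwise identity over the observation interval. The Carleman weight is centred at the time $s^{-1/2}$, where $s$ is the large parameter, so that the unknown appears directly as a positive boundary term at $t=0$. The analysis of the interface reduces to the sign of a $2\times2$ determinant. The solution is neither cut off nor extended to negative times.
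\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded open set, and let $\Omega_1$ be a strictly convex domain of class $C^3$ with $\overline\Omega_1\subset\Omega$. We write $\Omega_2=\Omega\setminus\overline\Omega_1$ for the outer region and $\Gamma_*=\partial\Omega_1$ for the \emph{interface}. For $T>0$ we set $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$, and we denote by $u_p\in C([0,T];H^1(\Omega))\cap C^1([0,T];L^2(\Omega))$ the weak solution of
\begin{equation}\label{wave}
\left\{\begin{array}{rl}
\partial_t^2u-\dv(a(x)\nabla u)+p(x)u=f&\text{in }Q,\\
u=g&\text{on }\Sigma,\\
u(0)=u^0,\quad \partial_tu(0)=u^1&\text{in }\Omega.
\end{array}\right.
\end{equation}
The \emph{potential} $p$ is bounded, and the \emph{main coefficient} $a$ equals $a_j(x)$ in $\Omega_j$, so that its jump may change from point to point of $\Gamma_*$. All functions are real valued. The inverse problem is the following.
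\begin{quote}
\emph{When $a$, $f$, $g$, $u^0$ and $u^1$ are known, does the normal derivative of $u_p$ on a part of $\Sigma$ determine $p$ in a stable way?}
\end{quote}
Baudouin, Imba, Mercado and Osses \cite[Theorem 1.4]{BIMO} answered this question with a Lipschitz estimate. Our purpose is to prove their theorem more simply. We stay within the Bukhgeim--Klibanov method \cite{BK}, but no Carleman estimate is quoted: the only results on equations that we take from the literature concern the direct problem.

\subsection{Review of related literature}

Lions \cite{Lions} proved observability for transmission waves with constant coefficients $a_1\ge a_2$, using one multiplier on both sides of a star-shaped interface. For constant $a_1>a_2$ and a strictly convex interface in the plane, Baudouin, Mercado and Osses \cite{BMO} obtained a Carleman estimate and Lipschitz stability for the potential. We borrow two ideas from that work. The weight is built from the Minkowski functional of $\Omega_1$ (see \cite{BM} for $d\ge2$), and two such weights are added, so that each covers the centre of the other. Other aspects of transmission waves are studied in \cite{Filippas,Gagnon,JZ}.

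The closest work is \cite{BIMO}, which contains the only proof for variable jumps that we know, and from which we take the assumptions and the spatial weights. That proof begins with a Carleman estimate on $(-T,T)$. A second weighted computation then bounds the initial velocity, as in \cite{BdBE}. Finally, space-time cut-off functions compatible with the transmission conditions are constructed, and the two truncated solutions and their commutators are estimated.

For smooth coefficients, Huang, Imanuvilov and Yamamoto \cite{HIY} showed that the energy estimate can replace the cut-off in time, and we use their observation at $t=T$. Their argument still needs the odd extension in time and a separate estimate of the initial velocity. For first-order transport equations such steps can be avoided, because a weight linear in time produces the initial value as a boundary term \cite{GY}. Writing a Carleman computation as a pointwise divergence identity is classical \cite{KT}.

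The remaining simplifications come from two choices that we have not seen elsewhere.
\begin{itemize}
\item We replace the usual time weight $-\beta t^2$ by $-\beta(t-s^{-1/2})^2$. At $t=0$ this changes the exponential weight only by a constant factor, but it gives the weight a positive slope. The boundary term at $t=0$ then controls the initial velocity, with no further computation.
\item We work with $a^{-1}\partial_t^2-\Delta$, and in $\Omega_2$ we divide the resulting identity by a constant. The spatial vector field of the multiplier becomes continuous across $\Gamma_*$, as in \cite{Lions}, although the gradient of the weight is not. Tangential derivatives on $\Gamma_*$ then cancel exactly.
\end{itemize}

\subsection{Basic properties, weight functions and admissible coefficients}\label{setting}

Let $\nu$ and $n$ be the outward unit normals of $\Omega$ and $\Omega_1$. A subscript $j$ on $v$, $w$, $b$ or $F$ below denotes the restriction to $\Omega_j$. Let $L^\infty_{\le m}(\Omega)$ be the closed ball of radius $m$ in $L^\infty(\Omega)$. For $q\in L^\infty_{\le m}(\Omega)$, $G\in L^2(Q)$ and $v^1\in L^2(\Omega)$, consider
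\begin{equation}\label{linear}
\left\{\begin{array}{rl}
\partial_t^2v-\dv(a\nabla v)+qv=G&\text{in }Q,\\
v=0&\text{on }\Sigma,\\
v(0)=0,\quad\partial_tv(0)=v^1&\text{in }\Omega.
\end{array}\right.
\end{equation}
We assume throughout the \emph{bounds and regularity conditions}
\begin{gather}
0<\alpha_0\le a\le\alpha^0\quad\text{in }\Omega,\tag{A.1}\label{A1}\\
a_j\in C^2(\overline\Omega_j),\quad j=1,2.\tag{A.2}\label{A2}
\end{gather}
Two standard facts will be used. First, \eqref{linear} has a unique weak solution in $C([0,T];H^1_0(\Omega))\cap C^1([0,T];L^2(\Omega))$, and
\begin{equation}\label{energy}
\|v(T)\|_{H^1(\Omega)}^2+\|\partial_tv(T)\|_{L^2(\Omega)}^2+\|\partial_\nu v\|_{L^2(\Sigma)}^2
\le C\big(\|v^1\|_{L^2(\Omega)}^2+\|G\|_{L^2(Q)}^2\big),
\end{equation}
uniformly in $q\in L^\infty_{\le m}(\Omega)$. This is the energy estimate \cite[Chapter 3]{LM} together with the hidden regularity of the normal derivative \cite{LLT,Lions}. The latter comes from a multiplier supported near $\partial\Omega$ and does not involve the interface.

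Second, if $v^1\in C_c^\infty(\Omega)$ and $G\in C_c^\infty(Q)$, then $v_j\in H^2((0,T)\times\Omega_j)$ and
\begin{equation}\label{trans}
v_1=v_2,\qquad a_1\partial_nv_1=a_2\partial_nv_2\qquad\text{on }\Sigma_*:=(0,T)\times\Gamma_*.
\end{equation}
Indeed, $\partial_tv$ is then a finite energy solution as well, so $\dv(a\nabla v)\in C([0,T];L^2(\Omega))$. By elliptic regularity \cite[Theorems 4.18 and 4.20]{McLean}, the $L^2(\Omega)$ norm of $\dv(a\nabla y)$ controls the $H^2(\Omega_j)$ norms of any $y\in H^1_0(\Omega)$.

We now define the weights. Fix two distinct points $x_1,x_2\in\Omega_1$, and let
\[
\psi_i(x)=\Big(\inf\big\{r>0:\ x_i+(x-x_i)/r\in\Omega_1\big\}\Big)^2
\]
be the square of the Minkowski functional centred at $x_i$. It equals $1$ on $\Gamma_*$ and is homogeneous of degree two in $x-x_i$. Rays from $x_i$ cross $\Gamma_*$ transversally, so $\psi_i$ is $C^3$ away from $x_i$. Its gradient does not vanish there, because $(x-x_i)\cdot\nabla\psi_i=2\psi_i$.

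Let $r_i$ and $R_i$ be the minimum and the maximum of $|x-x_i|$ on $\Gamma_*$, and let $B_i=B_\varepsilon(x_i)$, where
\begin{equation}\label{eps}
0<\varepsilon<\frac{|x_1-x_2|}{2}\min\Big\{\frac{r_1}{R_2},\frac{r_2}{R_1}\Big\}.
\end{equation}
Every radius admitted in \cite[Section 3.4]{BIMO} satisfies \eqref{eps}. The other two assumptions of \cite{BIMO} are the \emph{jump condition}: for some constant $\gamma>1$,
\begin{equation}\tag{A.3}\label{A3}
\lambda<\gamma<\lambda^2\quad\text{on }\Gamma_*,\qquad\text{where }\lambda:=a_1/a_2,
\end{equation}
and the \emph{multiplier condition}: for some $\rho\in(0,1]$ and $m_1,m_2>0$,
\begin{equation}\tag{A.4}\label{A4}
D^2\psi_i\ge m_i\,\mathrm{Id},\qquad
\nabla a\cdot\nabla\psi_i\le\frac2\gamma(1-\rho)m_i\,a
\qquad\text{in }(\Omega_1\cup\Omega_2)\setminus B_i,\quad i=1,2.
\end{equation}
As in \cite{BIMO}, the first inequality in \eqref{A4} is the form in which strict convexity is used, and it is what defines $m_i$.

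Choose smooth functions $0\le\eta_i\le1$, equal to $0$ near $x_i$ and to $1$ outside $B_i$, and set
\[
\mu^{x_i}=\begin{cases}\eta_i\psi_i&\text{in }\overline\Omega_1,\\ 1+\gamma(\psi_i-1)&\text{in }\overline\Omega_2,\end{cases}
\qquad\qquad
\Gamma_0=\bigcup_{i=1,2}\{x\in\partial\Omega:\ \partial_\nu\mu^{x_i}(x)>0\}.
\]
These are the weights of \cite{BIMO}, up to an additive constant, and $\Gamma_0$ is the same observation region. Both $r_1$ and $|x_1-x_2|$ are at most $R_2$, and likewise with the indices exchanged. So \eqref{eps} makes $\overline B_1$ and $\overline B_2$ disjoint subsets of $\Omega_1$. Thus $\mu^{x_i}$ is nonnegative, continuous on $\overline\Omega$, and $C^3$ on each $\overline\Omega_j$. On $\overline B_1$ we have $\sqrt{\psi_1}\le\varepsilon/r_1<|x_1-x_2|/(2R_2)\le\sqrt{\psi_2}$, and symmetrically on $\overline B_2$. Hence
\begin{equation}\label{cover}
\mu^{x_1}<\mu^{x_2}\ \text{ on }\overline B_1,\qquad \mu^{x_2}<\mu^{x_1}\ \text{ on }\overline B_2.
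\end{equation}

\subsection{Main results}

In both statements, $T_0$ depends only on the domains, on $a$, and on $x_i,\varepsilon,\eta_i,\gamma,\rho,m_i$. We write $\Sigma_0=(0,T)\times\Gamma_0$. The first statement is \cite[Theorem 1.4]{BIMO}.

\begin{theorem}[Lipschitz stability]\label{stability}
Assume \eqref{A1}--\eqref{A4}. There is $T_0>0$ with the following property. Let $T>T_0$, $m>0$ and $p\in L^\infty_{\le m}(\Omega)$, and suppose that
\[
|u^0|\ge\delta>0\ \text{ a.e. in }\Omega,\qquad u_p\in H^1(0,T;L^\infty(\Omega)).
\]
Then there is $C>0$ such that
\[
\|p-q\|_{L^2(\Omega)}\le C\,\|\partial_\nu\partial_t(u_p-u_q)\|_{L^2(\Sigma_0)}\qquad\text{for all }q\in L^\infty_{\le m}(\Omega).
\]
\end{theorem}

It follows in a few lines from the next inequality, whose weight $W_s=e^{2s\mu^{x_1}}+e^{2s\mu^{x_2}}$ does not depend on time.

\begin{theorem}[Carleman estimate]\label{carleman}
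Assume \eqref{A1}--\eqref{A4}. There is $T_0>0$ such that, for every $T>T_0$ and $m>0$, there are $s_0,C>0$ for which the solution of \eqref{linear} satisfies
\begin{equation}\label{carl}
\sqrt s\int_\Omega W_s|v^1|^2\le C\iint_QW_s|G|^2+Cs\iint_{\Sigma_0}W_s|\partial_\nu v|^2
\end{equation}
for all $s\ge s_0$, $q\in L^\infty_{\le m}(\Omega)$, $v^1\in L^2(\Omega)$ and $G\in L^2(Q)$.
\end{theorem}

\begin{remark}
The proof does not need the factor $1/\gamma$ in \eqref{A4}. It uses \eqref{A3} only through $\lambda>1$, $\gamma>1$ and
\begin{equation}\label{det}
(\lambda^2-1)(\gamma^2-1)>(\gamma-\lambda)^2\quad\text{on }\Gamma_*.
\end{equation}
A constant ratio $\lambda=\gamma>1$ is therefore allowed. Moreover, for $\gamma=\sqrt2$ condition \eqref{det} reads $\lambda>3/\sqrt8\approx1.061$. Above this value no restriction on the oscillation of $\lambda$ is needed.
\end{remark}

\begin{remark}
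Like the original statement, Theorem \ref{stability} asserts the existence of $T_0$. A value that is not claimed to be sharp is extracted from the proof in \cite{BIMO}. Ours is fixed by the positivity of the quadratic forms \eqref{J} and \eqref{I} below, and we do not compare the two values.
\end{remark}

Section \ref{sec:carleman} proves Theorem \ref{carleman} in four steps, and Section \ref{sec:stability} deduces Theorem \ref{stability}.

\section{Carleman estimate}\label{sec:carleman}

By \eqref{energy}, for fixed $s$ both sides of \eqref{carl} are continuous in $(v^1,G)\in L^2(\Omega)\times L^2(Q)$. We may thus take $v^1$ and $G$ smooth and compactly supported, so that $v$ is piecewise $H^2$ and satisfies \eqref{trans}.

Fix $i\in\{1,2\}$ and write $\psi,\mu,B$ for $\psi_i,\mu^{x_i},B_i$. Let $K=2+\max_{\overline\Omega}\max\{\mu^{x_1},\mu^{x_2}\}$. For $T\ge1$ and $s\ge1$, put
\[
\beta=K/T^2,\qquad h(t)=-\beta\big(t-s^{-1/2}\big)^2,\qquad\varphi(t,x)=\mu(x)+h(t),\qquad w=e^{s\varphi}v.
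\]
The function $h$ is the same for both values of $i$, and
\begin{equation}\label{slow}
h\le0,\qquad|h'|\le2K/T,\qquad|h''|\le2K/T\qquad\text{on }[0,T].
\end{equation}
We write $w_t=\partial_tw$ and $N(w)=w_t^2+|\nabla w|^2+s^2w^2$. In Steps 1--3, all constants, including those implied by $O(\cdot)$, are independent of $T$, $s$, $m$, $q$ and $v$.

\subsection*{Step 1. A pointwise identity}

Let $\kappa=1$ in $\Omega_1$ and $\kappa=\gamma$ in $\Omega_2$, so that $\nabla\mu=\kappa\nabla\psi$ outside $B$. We compute in each subdomain separately, with
\begin{gather*}
b=1/a,\qquad\theta=\kappa(2-\rho)m_i,\qquad k=\Delta\mu-bh''-\theta,\\
X=\nabla\mu\cdot\nabla-bh'\partial_t,\qquad V=|\nabla\mu|^2-b(h')^2 .
\end{gather*}
In each subdomain $\theta$ is constant, and $k$ is a $C^1$ function of $x$ alone. Conjugation gives
\begin{equation}\label{conj}
e^{s\varphi}(b\,\partial_t^2-\Delta)v=P_1w+sP_2w+s\theta w,
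\end{equation}
where
\[
P_1w=b\,\partial_t^2w-\Delta w-s^2Vw,\qquad P_2w=2Xw+kw.
\]
By the product rule,
\[
P_1w\,P_2w=\partial_t(bw_tP_2w)-\dv(P_2w\,\nabla w)+\nabla w\cdot\nabla P_2w-bw_t\,\partial_tP_2w-s^2Vw\,P_2w,
\]
and the last three products are given by
\begin{align*}
\nabla w\cdot\nabla P_2w&=(X+k)|\nabla w|^2+2D^2\mu(\nabla w,\nabla w)+(w\nabla k-2h'w_t\nabla b)\cdot\nabla w,\\
bw_t\,\partial_tP_2w&=(X+k)(bw_t^2)-(\nabla\mu\cdot\nabla b+2b^2h'')w_t^2,\\
Vw\,P_2w&=(X+k)(Vw^2)-(XV)w^2.
\end{align*}
Set $\Lambda=|\nabla w|^2-bw_t^2-s^2Vw^2$. The choice of $k$ gives $(X+k)\Lambda=\dv(\Lambda\nabla\mu)-\partial_t(bh'\Lambda)-\theta\Lambda$. Therefore
\[
P_1w\,P_2w=\partial_tE+\dv F+I,
\]
with
\begin{align*}
E&=b\,(w_tP_2w-h'\Lambda),\qquad\qquad F=\Lambda\nabla\mu-P_2w\,\nabla w,\\
I&=2D^2\mu(\nabla w,\nabla w)+(\nabla\mu\cdot\nabla b+2b^2h'')w_t^2+s^2(XV)w^2-\theta\Lambda+(w\nabla k-2h'w_t\nabla b)\cdot\nabla w.
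\end{align*}
Both $E$ and $F$ belong to $W^{1,1}((0,T)\times\Omega_j)$. We divide by $\kappa$ and apply the divergence theorem in the two cylinders. With $J=(F_1-\gamma^{-1}F_2)\cdot n$, we get
\begin{equation}\label{identity}
\iint_Q\frac{P_1w\,P_2w}{\kappa}
=\iint_{\Sigma_*}J+\iint_Q\frac I\kappa+\iint_\Sigma\frac{F\cdot\nu}{\gamma}+\int_\Omega\frac{E(T)-E(0)}{\kappa}.
\end{equation}

\subsection*{Step 2. At the interface}

On either side of $\Gamma_*$ we have $\nabla\mu=\kappa\ell n$, where $\ell=|\nabla\psi|>0$. Since $w_1=w_2$ on $\Sigma_*$, the traces of $w_t$ and of the tangential gradient $\nabla_\tau w$ from the two sides agree. Put $z=s\ell w$ and $\zeta=e^{s\varphi}\partial_nv_1$. Then \eqref{trans} gives
\[
\partial_nw_1=\zeta+z,\qquad\partial_nw_2=\lambda\zeta+\gamma z.
\]
On either side, the definition of $F$ yields
\[
\frac{F\cdot n}{\kappa}=\ell\big(|\nabla_\tau w|^2-bw_t^2-(\partial_nw)^2-\kappa^2z^2\big)
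+\frac{b(h')^2}{\ell}z^2+\frac1\kappa\Big(2bh'w_t-\frac{kz}{s\ell}\Big)\partial_nw.
\]
We subtract the two expressions. The tangential gradients cancel, and \eqref{slow} bounds the last two terms, so
\begin{equation}\label{J}
\begin{split}
J/\ell={}&(b_2-b_1)w_t^2+(\lambda^2-1)\zeta^2+2(\lambda\gamma-1)\zeta z+2(\gamma^2-1)z^2\\
&+O(T^{-1}+s^{-1})\,(w_t^2+\zeta^2+z^2).
\end{split}
\end{equation}
By \eqref{A3} we have $\lambda>1$, so the coefficients of $w_t^2$ and $\zeta^2$ in the first line are positive. The form in $(\zeta,z)$ has determinant
\[
2(\lambda^2-1)(\gamma^2-1)-(\lambda\gamma-1)^2=(\lambda^2-1)(\gamma^2-1)-(\gamma-\lambda)^2,
\]
which is positive because $0<\gamma-\lambda<\gamma-1<\min\{\lambda^2-1,\gamma^2-1\}$. The first line of \eqref{J} is thus positive definite in $(w_t,\zeta,z)$, uniformly on the compact set $\Gamma_*$.

\subsection*{Step 3. Interior terms}

By \eqref{slow}, $V=|\nabla\mu|^2+O(T^{-1})$ and $XV=2D^2\mu(\nabla\mu,\nabla\mu)+O(T^{-1})$. Also $\nabla b=-b^2\nabla a$ and $|w|\,|\nabla w|\le N(w)/s$. Outside $B$ we therefore have
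\begin{equation}\label{I}
\begin{split}
I/\kappa={}&2D^2\psi(\nabla w,\nabla w)-(2-\rho)m_i|\nabla w|^2+b^2\big((2-\rho)m_ia-\nabla a\cdot\nabla\psi\big)w_t^2\\
&+\big(2D^2\psi(\nabla\mu,\nabla\mu)+(2-\rho)m_i|\nabla\mu|^2\big)s^2w^2+O(T^{-1}+s^{-1})\,N(w).
\end{split}
\end{equation}
By \eqref{A4}, the explicit terms add up to at least
\[
\rho m_i\big(|\nabla w|^2+bw_t^2+|\nabla\mu|^2s^2w^2\big),
\]
and $|\nabla\mu|$ is bounded below outside $B$. Inside $B$ we only use $I=O(1)N(w)$.

Steps 2 and 3 show that there are $T_0\ge1$ and $c,C>0$ such that, whenever $T\ge T_0$ and $s\ge T_0$, and for both values of $i$,
\begin{equation}\label{positive}
J\ge0\ \text{ on }\Sigma_*,\qquad I/\kappa\ge(c-C\mathbf 1_B)\,N(w)\ \text{ in }Q.
\end{equation}

\subsection*{Step 4. Conclusion}

Fix $T>T_0$ and $m>0$. From now on constants may depend on $T$ and $m$, and $s$ is large. The first derivatives of $\varphi$ are bounded, so $C^{-1}N(w)\le e^{2s\varphi}N(v)\le CN(w)$. Four terms of \eqref{identity} remain to be examined.

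\begin{itemize}
\item At $t=0$ we have $w=0$ and $\nabla w=0$, hence $P_2w=-2bh'w_t$ and $\Lambda=-bw_t^2$. Here the shift in $h$ is used: since $h'(0)=2\beta s^{-1/2}$ and $sh(0)=-\beta$,
\[
-sE(0)=s\,b^2h'(0)\,w_t(0)^2=2\beta e^{-2\beta}b^2\,\sqrt s\,e^{2s\mu}|v^1|^2.
\]

\item At $t=T$ we have $\varphi\le-1$, because $h(T)\to-K$ as $s\to\infty$. From $|E|\le CN(w)$ and \eqref{energy},
\[
s\int_\Omega|E(T)|\le Cs^3e^{-2s}D\le CD,\qquad\text{where }D:=\|v^1\|_{L^2(\Omega)}^2+\|G\|_{L^2(Q)}^2.
\]

\item On $\Sigma$ we have $w=0$, so $F\cdot\nu=-\partial_\nu\mu\;e^{2s\varphi}|\partial_\nu v|^2$. This is nonnegative outside $\Sigma_0$.

\item In each subdomain, \eqref{linear} reads $(b\,\partial_t^2-\Delta)v=b(G+\nabla a\cdot\nabla v-qv)$. So \eqref{conj} gives
\[
2s\,P_1w\,P_2w\le(P_1w+sP_2w)^2\le Ce^{2s\varphi}\big(|G|^2+N(v)\big).
\]
\end{itemize}

Multiply \eqref{identity} by $s$, and insert these four facts and \eqref{positive}. As $\varphi\le\mu$, we obtain
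\begin{multline*}
\sqrt s\int_\Omega e^{2s\mu}|v^1|^2+s\iint_Qe^{2s\varphi}N(v)\\
\le C\iint_Q(1+s\mathbf 1_B)\,e^{2s\varphi}N(v)+CD+C\iint_Qe^{2s\mu}|G|^2+Cs\iint_{\Sigma_0}e^{2s\mu}|\partial_\nu v|^2.
\end{multline*}
Now add these inequalities for $i=1,2$. By \eqref{cover}, $se^{2s\mu^{x_i}}\le W_s$ on $B_i$ for large $s$. The first terms on the right therefore add up to at most $C\iint_Qe^{2sh}W_sN(v)$, which is absorbed by the term $s\iint_Qe^{2sh}W_sN(v)$ on the left. Finally, $W_s\ge1$ gives
\[
D\le\int_\Omega W_s|v^1|^2+\iint_QW_s|G|^2,
\]
and the first of these integrals is absorbed thanks to the factor $\sqrt s$. This proves \eqref{carl} and Theorem \ref{carleman}.\qed

\section{Lipschitz stability}\label{sec:stability}

Take $T_0$ from Theorem \ref{carleman}, let $T>T_0$, and let $q\in L^\infty_{\le m}(\Omega)$. Let $v$ solve \eqref{linear} with
\[
v^1=(q-p)u^0\in L^2(\Omega),\qquad G=(q-p)\,\partial_tu_p\in L^2(Q).
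\]
Both $\int_0^tv$ and $u_p-u_q$ solve $\partial_t^2y-\dv(a\nabla y)+qy=(q-p)u_p$ with zero initial and boundary data. By uniqueness, $v=\partial_t(u_p-u_q)$.

Set $M=\|\partial_tu_p\|_{L^2(0,T;L^\infty(\Omega))}$. Since $|u^0|\ge\delta$ and $W_s$ is independent of time, \eqref{carl} gives
\[
\big(\delta^2\sqrt s-CM^2\big)\int_\Omega W_s|p-q|^2\le Cs\iint_{\Sigma_0}W_s\,|\partial_\nu\partial_t(u_p-u_q)|^2 .
\]
Fix $s\ge s_0$ such that $\delta^2\sqrt s\ge CM^2+1$. This choice does not depend on $q$. Using $1\le W_s\le2e^{2sK}$, we conclude that
\[
\|p-q\|_{L^2(\Omega)}^2\le2Cs\,e^{2sK}\,\|\partial_\nu\partial_t(u_p-u_q)\|_{L^2(\Sigma_0)}^2,
\]
which is Theorem \ref{stability}.\qed

\end{document}
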